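# A Converse to the Local First Law of Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a ball in the vacuum of a conformal field theory, the first order change in entanglement entropy is the energy density integrated against an entanglement temperature. We prove a converse in $d\ge3$ spacetime dimensions, for any unitary CFT containing a scalar primary. If a region on a time slice has a connected boundary that is not a round sphere, then no finite set of one-point functions determines its first order entropy. This holds for operators of any dimension and spin, smeared with arbitrary distributions anywhere in spacetime. For entangling surfaces of any topology and spacelike embedding, we prove that the full modular Hamiltonian is a causally supported sum of smeared local operators only if the surface lies on a light cone. The local formula of Casini, Teste and Torroba therefore covers every possible case.

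## I. Introduction and Motivation

The vacuum of a quantum field theory, restricted to a region $A$, is described by a density matrix $\rho_A=e^{-H_A}$. Under a small change of the state, the entanglement entropy varies by
$$\delta S_A={\rm Tr}(\delta\rho_A H_A).\tag{1.1}$$
For a ball of radius $l$ in a CFT, $H_A$ is an integral of the energy density [2–4]. Wong, Klich, Pando Zayas and Vaman [1] used this to obtain the local first law
$$\delta S_A=\int_A\beta(x)\,\delta\langle T_{00}(x)\rangle,\qquad \beta=2\pi\,\frac{l^2-r^2}{2l},\tag{1.2}$$
and interpreted $\beta$ as an inverse entanglement temperature (see also [5]).

Local formulas have since been found for other regions. They hold to first order in any deformation of a planar boundary [6], and exactly for arbitrary cuts of a null plane or light cone [7]. In these cases the modular flow is not geometric, and the stress tensor is integrated over null surfaces rather than a time slice.

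A generic region is widely expected to have no local formula. The existing arguments assume that the flow is geometric [8], or that the local term is a stress tensor flux through a Cauchy surface [9]. They leave open the most general version of (1.2),
$$\delta S_A=\sum_{i=1}^{m}\int f_i\cdot\delta\langle O_i\rangle .\tag{1.3}$$
Here the $O_i$ are any local operators, and the $f_i$ are any compactly supported distributions on the cylinder $\mathbb R\times S^{d-1}$. We settle this question as follows.

**Theorem 1.** *Consider a unitary CFT in $d\ge3$ with a scalar primary other than the identity. Let $A$ be a region of the slice $t=0$ with a connected $C^2$ boundary $\Sigma$. If the first law for $A$ has the form (1.3), then $\Sigma$ is a round sphere.*

The $f_i$ need not be supported in $A$ or in its causal domain. The proof needs (1.3) only for the bilocal perturbations described in Section II.

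Our second result allows any topology and any spacelike embedding. It concerns the full modular Hamiltonian, formally $K=H_A-H_{\bar A}$, where $\bar A$ is the complement of $A$.

**Theorem 2.** *In the same theories, let $\Sigma$ be a closed $C^2$ surface that divides a smooth spacelike Cauchy surface into $A$ and $\bar A$. Suppose that $K=\sum_{i=1}^m O_i(f_i)$, with each $f_i$ supported in the closure of the two causal domains. Then $\Sigma$ lies on a light cone.*

Conversely, in a theory with a stress tensor, $K$ has this form for every cut of a light cone [7].

The idea behind Theorem 1 is geometric. Perturb the vacuum by a product of two scalar operators. The right side of (1.3) then becomes the integral of an auxiliary tensor field along the chord joining the two points. The left side vanishes when both points lie on the same side of $\Sigma$. Unless $\Sigma$ is a sphere, such chords sweep out nearly the whole interior of the ball bounded by $S^{d-1}$. The auxiliary field must then be pure gauge, which forces a translation symmetry that only a sphere can have.

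Section II fixes the setting, and Section III gives a criterion for $\Sigma$ to be a sphere. Sections IV and V prove the two theorems. Section VI discusses holography and earlier work.

## II. The First Law for a General Region

### A. Setting

We use coordinates $(t,n)$ on the cylinder and denote the vacuum by $\Omega$. The open domains of dependence $D(A)$ and $D(\bar A)$ together consist of the points spacelike to $\Sigma$. We define $K=-\ln\Delta$, where $\Delta$ is the vacuum modular operator of the algebra of $D(A)$. Thus $K\Omega=0$.

Besides the conformal form of two- and three-point functions, we use three standard facts.

1. For a causal diamond $B$, meaning any conformal image of a Rindler wedge, $K_B$ is the conformal generator preserving $B$ [2–4].

2. Modular Hamiltonians are monotone under inclusion [10]:
$$K_B\le K\quad\text{if }B\subset D(A),\qquad K\le-K_B\quad\text{if }B\subset D(\bar A).\tag{2.1}$$

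3. The vector $O(x)\Omega$ is the boundary value of a function holomorphic in the forward tube. A continuous linear functional that vanishes on it for $x$ in an open set therefore vanishes for all $x$.

Call a vector smooth if it is in the domain of every power of the cylinder Hamiltonian. The inequalities (2.1) hold for the integrand of
$$-\ln\Delta=\int_0^\infty\big[(\Delta+s)^{-1}-(1+s)^{-1}\big]ds .$$
Hence $K$ is a finite, continuous quadratic form on smooth vectors.

Fix a Hermitian scalar primary $O$ of dimension $\Delta_O>0$. Let $\mathcal H_O$ be the Hilbert space of its conformal family, and let $k$ be the restriction of the form $K$ to the smooth vectors of $\mathcal H_O$.

### B. Bilocal perturbations

Take real test functions $\varphi_1,\varphi_2$ with spacelike separated supports, and set
$$\Omega\to\Omega+i\epsilon X\Omega,\qquad X=O(\varphi_1)O(\varphi_2).$$
Then $\delta\langle\,\cdot\,\rangle=i\langle[\,\cdot\,,X]\rangle$, and (1.1) reads $\delta S_A=i\langle[H_A,X]\rangle$.

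If both supports lie in $D(A)$, or both in $D(\bar A)$, the perturbation is a unitary on one side. Therefore
$$\delta S_A=0.\tag{2.2}$$
If $\varphi_1$ is supported in $D(A)$ and $\varphi_2$ in $D(\bar A)$, then $[H_A,X]=O(\varphi_2)[K,O(\varphi_1)]$. Therefore
$$\delta S_A=i\,k\big(O(\varphi_2)\Omega,\;O(\varphi_1)\Omega\big).\tag{2.3}$$

Neither value depends on a regulator or on terms in $H_A$ localized at $\Sigma$. We take (2.2) and (2.3) as the definition of $\delta S_A$ for these perturbations. The hypothesis of Theorem 1 is that the right side of (1.3) reproduces them.

## III. A Criterion for Sphericity

Choose $\sigma_0\in\Sigma$ and send it to spatial infinity. The rest of $\Sigma$ and both causal domains then lie in Minkowski space. Let $U(c)$ translate states by $c$, and write $k_c=U(c)^*kU(c)$.

**Lemma 1.** *If $s\mapsto k_{sc}$ is a polynomial for every vector $c$, then $\Sigma$ is a round sphere.*

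*Proof.* Choose axes so that $x^0,x^1$ are normal to $\Sigma$ at $\sigma_0$. A $C^2$ surface deviates quadratically from its tangent plane. After the inversion that sends $\sigma_0$ to infinity, $|x^0|+|x^1|$ is therefore bounded on $\Sigma$ by some $b$.

The wedges $\pm x^1>|x^0|+b$ are spacelike to $\Sigma$ and approach $\sigma_0$ from opposite sides. We orient $x^1$ so that the right wedge lies in $D(A)$.

Let $H$ be the Minkowski Hamiltonian, and let $K_0$ generate the boost $\zeta(x)=2\pi(x^1\partial_0+x^0\partial_1)$. Applying (2.1) to the two wedges gives
$$-2\pi bH\le k-K_0\le2\pi bH.\tag{3.1}$$
The translates of $k-K_0$ along a line are polynomial in $s$. They are also bounded, because $H$ is translation invariant. So they are constant, and
$$k_c=k+E(\zeta(c)).\tag{3.2}$$
Here $E(w)$ generates translations along the constant vector $w$, with $E(\partial_0)=H$.

Now take $x\in D(A)$ and $x'\in D(\bar A)$. Let $B$ be a diamond of radius $r$ centered at the origin, so small that $B+x\subset D(A)$ and $B+x'\subset D(\bar A)$. By (2.1) and (3.2),
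$$K_B\le k+E(\zeta(x)),\qquad k+E(\zeta(x'))\le-K_B .$$
Subtracting, we find $2K_B\le E(\zeta(x-x'))$ on $\mathcal H_O$.

We have $K_B=\pi rH-(\pi/r)C$, where $C$ is a special conformal generator. Dilations scale $H$ and $E$ by $\lambda^{-1}$, and $C$ by $\lambda$. Taking $\lambda\to0$ gives
$$E(\zeta(x-x'))\ge2\pi rH\ge0.$$
The momentum spectrum of $\mathcal H_O$ contains all future null vectors. Hence $\zeta(x-x')$ is future causal:
$$x^1-x'^1\ge|x^0-x'^0|.$$

Every point of $\Sigma$ is a limit of points of both domains. Let $(x,x')$ tend to $(\sigma,\sigma')$, and then to $(\sigma',\sigma)$, for $\sigma,\sigma'\in\Sigma$. It follows that $x^0$ and $x^1$ are constant on $\Sigma$. So $\Sigma$ is contained in a round sphere of the same dimension, and being closed it equals that sphere. ∎

## IV. Geodesic Derivation of Theorem 1

Assume (1.3), and suppose that $\Sigma$ is not a round sphere. After integrating by parts we may take the $O_i$ to be primary. For spacelike pairs define
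$$G(x_1,x_2)=i\sum_i\big\langle[O_i(f_i),O(x_1)O(x_2)]\big\rangle,\qquad g=\frac{G}{\langle O(x_1)O(x_2)\rangle}.$$
By (2.2), $g$ vanishes when both points are in the same causal domain. By (2.3),
$$G(x_1,x_2)=i\,k\big(O(x_2)\Omega,O(x_1)\Omega\big)\quad\text{on }D(A)\times D(\bar A).\tag{4.1}$$
Only symmetric traceless $O_i$ of even spin $\ell_i$ contribute to $G$.

### A. One-point functions as line integrals

In embedding space $\mathbb R^{2,d}$, represent the points with $|t|<\pi/2$ by
$$P=(1,y),\qquad y=(\tau,\mathbf y)=(\tan t,\ n/\cos t)\in\mathbb R^{1,d},\qquad y^2=1.$$
The region $y^2<1$ is a projective chart of AdS in which geodesics are straight lines. It serves only as an auxiliary space.

Put $v=y_2-y_1$ and $P_{jk}=-2P_j\cdot P_k$, so that $P_{12}=v^2>0$. With $a_i=(\Delta_i+\ell_i)/2>0$, the three-point function is [11]
$$\frac{\langle O_i(P_3,Z)\,O(P_1)O(P_2)\rangle}{\langle O(P_1)O(P_2)\rangle}\propto (v^2)^{a_i-\ell_i}\,\frac{\big[Z_MP_{3N}(P_1\wedge P_2)^{MN}\big]^{\ell_i}}{(P_{13}P_{23})^{a_i}}.\tag{4.2}$$

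We combine the denominators with a Feynman parameter $s$. Along the chord $y=y_1+sv$, set $Y=(1,y)$ and $V=(0,v)$. Then
$$1-y^2=s(1-s)v^2,\qquad P_1\wedge P_2=Y\wedge V.$$
So (4.2) is proportional to
$$(v^2)^{1-\ell_i}\int_0^1ds\,(1-y^2)^{a_i-1}\,\frac{\big[Z_MP_{3N}(Y\wedge V)^{MN}\big]^{\ell_i}}{(-2Y\cdot P_3)^{2a_i}}.\tag{4.3}$$
This is the geodesic representation of an OPE block [12].

Take $P_3=(\cos t,\sin t,n)$. Then
$$-Y\cdot P_3=\sqrt{1+\tau^2}\,\cos(t-\arctan\tau)-\mathbf y\cdot n .$$
For $y^2\le1$, its modulus is at least a constant times $({\rm Im}\,t)^2$. Thus (4.3) holds throughout each half plane in $t$, and the commutator is the difference of the two boundary values.

For now, average the $f_i$ over a short interval of time translations with a smooth weight. This averages $g$ in the same way. By the bound just given, the last factor in (4.3), paired with the averaged $f_i$, is continuous up to $y^2=1$.

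Choose an even $\ell\ge2$ that is at least every $\ell_i$. Along the chord,
$$(v^2)^2=4\big[v^2(1-y^2)+(y\cdot v)^2\big].$$
The right side is quadratic in $v$, so we can raise every term to degree $\ell$. We obtain
$$(v^2)^{\ell-1}g=I(y_1,v),\qquad I(y,v)=\int_{\mathbb R}h(y+sv;v)\,ds.\tag{4.4}$$
Here $h(y;u)$ is a homogeneous polynomial of degree $\ell$ in $u$. Its coefficients are locally integrable and vanish for $y^2>1$.

We will only use chords inside $|\tau|<1/2$. Cutting off $h$ at larger $|\tau|$, we may assume that it has compact support.

### B. Chords with both ends on one side

The slice $\tau=0$ of the chart is the unit ball, with $A$ and $\bar A$ on its boundary. Since $\Sigma$ is connected, so are $A$ and $\bar A$. Call an interior point *covered* if it lies on a chord with both ends in $A$, or both ends in $\bar A$.

**Lemma 2.** *If $\Sigma$ is not a round sphere, at most one interior point is not covered.*

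*Proof.* For an interior point $p$, let $\iota_p$ exchange the two ends of each chord through $p$. This conformal map is the boundary action of the hyperbolic point reflection in $p$.

If $p$ is not covered, then $\iota_pA$ is open and disjoint from $A$, so it lies in $\bar A$. Likewise $\iota_p\bar A\subset A$. Hence $\iota_p\Sigma=\Sigma$.

If $p\neq p'$ are both uncovered, $\Sigma$ is invariant under the hyperbolic translation $\iota_p\iota_{p'}$. In suitable stereographic coordinates this is a dilation $x\to\lambda x$ with $\lambda\ne1$. Being closed, $\Sigma$ contains the origin. Repeated magnification shows that it equals its tangent plane there, so it is a round sphere. ∎

We can therefore fix a chord $\gamma_0$ from $A$ to $\bar A$ whose interior points are all covered.

Let $\mathcal O$ be an open subset of $\{y^2=1,\ |\tau|<1/2\}$ with compact closure in $D(A)$ or in $D(\bar A)$. Consider the spacelike lines in $\mathbb R^{1,d}$ that meet $y^2=1$ only in $\mathcal O$, or not at all. They form an open set. Let $\mathcal U(\mathcal O)$ be the union of those components of this set that contain a line missing $y^2\le1$.

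A chord with both ends in $A$ can be shrunk within $A$ to a tangent line and then moved off the ball. It therefore belongs to some $\mathcal U(\mathcal O)$, and the same holds for $\bar A$. The endpoints of $\gamma_0$ lie on such tangent lines. By compactness, the lines of finitely many families $\mathcal U(\mathcal O)$ sweep out a neighborhood of the closed chord $\gamma_0$.

If the time average is short enough, (2.2) gives $I=0$ on all these families.

### C. Polynomial form of the response

We use the following version of Strichartz's support theorem [13], proved in Appendix A.

**Lemma 3.** *Let $w$ be a compactly supported distribution. Suppose its line integrals vanish on a connected open set of lines, one of which misses its support. Then $w$ vanishes on the union of these lines.*

For constant vectors $e,e'$ define the Saint-Venant curvature [14]
$$W_{e,e'}(y)=\big[(e\cdot\partial_y)(e'\cdot\partial_u)-(e'\cdot\partial_y)(e\cdot\partial_u)\big]^{\ell}\,h(y;u),$$
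which is independent of $u$. Differentiating (4.4) gives
$$\big[(e\cdot\partial_y)(e'\cdot\partial_v)-(e'\cdot\partial_y)(e\cdot\partial_v)\big]^{\ell}I=\int W_{e,e'}(y+sv)\,ds.$$
The terms in which $\partial_v$ acts on the position $y+sv$ cancel by antisymmetry. Lemma 3 now shows that every $W_{e,e'}$ vanishes near $\gamma_0$.

Set $e'=v$ and expand:
$$W_{e,v}=\sum_{j=0}^{\ell}(-1)^j\binom{\ell}{j}(\ell-j)!\,(v\cdot\partial_y)^j(e\cdot\partial_y)^{\ell-j}(e\cdot\partial_u)^jh\,\Big|_{u=v}.$$
Along a line, $v\cdot\partial_y=d/ds$. Integration by parts therefore gives
$$\int W_{e,v}\,ds=\ell!\,(e\cdot\partial_y)^\ell I,\qquad\int s^\ell\, W_{e,v}\,ds=\ell!\,(e\cdot\partial_v)^\ell I.\tag{4.5}$$
Both left sides vanish for lines near $\gamma_0$. There $I$ is a polynomial of degree less than $\ell$ in $y$, and of degree less than $\ell$ in $v$.

Since $I(y_1,y_2-y_1)=I(y_2,y_2-y_1)$, we conclude that
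$$g=\frac{q(y_1,y_2)}{\big((y_1-y_2)^2\big)^{\ell-1}},\tag{4.6}$$
where $q$ is a polynomial of degree less than $\ell$ in each argument.

This holds on an open subset of $D(A)\times D(\bar A)$ that does not depend on the time average. The functions (4.6) form a finite dimensional space, so (4.6) remains true when the average is removed.

### D. Completion of the proof

Pass to the Minkowski frame of Section III. Embedding vectors are quadratic in the flat coordinates, so (4.6) becomes
$$G(x_1,x_2)=\frac{\tilde q(x_1,x_2)}{\big((x_1-x_2)^2\big)^{\Delta_O+\ell-1}},$$
with $\tilde q$ of degree at most $2\ell-2$ in each argument. Therefore
$$\big[c\cdot(\partial_1+\partial_2)\big]^{4\ell-3}G=0$$
on an open set, for every $c$.

By (4.1), the form $\frac{d^{4\ell-3}}{ds^{4\ell-3}}k_{sc}\big|_{s=0}$ vanishes between $O(x_2)\Omega$ and $O(x_1)\Omega$ on this set. Applying fact 3 of Section II in each argument, it vanishes on all smooth vectors of $\mathcal H_O$.

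Thus $k_{sc}$ is a polynomial in $s$. By Lemma 1, $\Sigma$ is a round sphere, contrary to our assumption. This proves Theorem 1. ∎

## V. Entangling Surfaces on a Light Cone

We turn to Theorem 2. The identity $K=\sum_iO_i(f_i)$ is needed only between vectors obtained from $\Omega$ by at most one smeared field. Take the $O_i$ to be orthogonal primaries. Then $K\Omega=0$ implies
$$O_i(f_i)\Omega=0\quad\text{for each }i.\tag{5.1}$$

Suppose that $\Sigma$ does not lie on a light cone. Let $\mathcal D$ be the closure of $D(A)\cup D(\bar A)$, a compact connected set.

### A. A frame in which the support is short

Write $P(t,n)=(\cos t,\sin t,n)$. A point $Q\in\mathcal D$ is not timelike to any $\sigma\in\Sigma$. Hence
$$-P(Q)\cdot P(\sigma)=\cos(t_Q-t_\sigma)-n_Q\cdot n_\sigma\ge0,$$
with equality only at null or zero separation.

Equality cannot hold for all $\sigma$. If it did, $\Sigma$ would lie on the future or the past light cone of $Q$, since an acausal surface cannot meet both.

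So the timelike vector $Y_0=\int_\Sigma P(\sigma)\,d\sigma$ satisfies $-P(Q)\cdot Y_0>0$ throughout $\mathcal D$. A conformal transformation makes $Y_0$ proportional to $(1,0,\mathbf 0)$, and then $\cos t>0$ on $\mathcal D$. We may therefore assume that
$$\mathcal D\subset\{|t|<t_1\}\quad\text{for some }t_1<\pi/2.\tag{5.2}$$

### B. Only finitely many modes survive

Only symmetric traceless $O_i$ of even spin contribute to $k$. A free scalar does not contribute, because its wave equation forces $\langle O\,O_i\,O\rangle=0$. Each remaining $O_i$ is either above the unitarity bound or a conserved current.

Use the Cartesian components of radial quantization, with $z=e^{it}n$. A matrix element of $O_i$ between energy eigenstates has the form $e^{i(\Delta_i+\alpha)t}w(n)$, where $w$ is a finite sum of harmonics. It corresponds to the homogeneous tensor field $|z|^\alpha w$.

Between descendants and the vacuum, these fields are polynomials. Above the unitarity bound there are no null descendants, so every symmetric traceless polynomial field occurs. For a conserved current, exactly the divergence-free ones occur [15].

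Define
$$F(\alpha,w)=\int f_i\cdot e^{i(\Delta_i+\alpha)t}w(n).$$
By (5.1), $F$ vanishes whenever $|z|^\alpha w$ is one of these polynomials. By (5.2), $F$ is entire in $\alpha$ and
$$|F|\le {\rm const}\,(1+|\alpha|)^Me^{t_1|{\rm Im}\,\alpha|}.$$
Carlson's theorem [16] implies that such a function is zero if it vanishes at $\alpha_0,\alpha_0+2,\alpha_0+4,\dots$. The condition for this is exactly $2t_1<\pi$.

*Above the unitarity bound.* For $w$ of definite parity under $n\to-n$, the field $|z|^\alpha w$ is a polynomial along such a progression. Hence $F\equiv0$ and $f_i=0$.

*Conserved currents.* Fix a rotation type and a parity, so that $w$ ranges over a finite dimensional space. The divergence acts on this space as a matrix $\mathsf D(\alpha)$ that is affine in $\alpha$.

Its transpose is the conformal Killing operator on homogeneous tensors of rank $\ell_i-1$. For $d\ge3$, conformal Killing tensors of a given rank form a finite dimensional space [17]. So $\mathsf D(\alpha)$ is onto, except for finitely many pairs of a type and a value of $\alpha$.

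Suppose that $\mathsf D(\alpha_1)$ is onto and $\mathsf D(\alpha_1)w=0$. Cramer's rule gives a polynomial family $w(\alpha)\in\ker\mathsf D(\alpha)$ with $w(\alpha_1)=w$. For large integers $\alpha$ of the right parity, $|z|^\alpha w(\alpha)$ is a divergence-free polynomial. Carlson's theorem then gives $F(\alpha,w(\alpha))\equiv0$, and in particular $F(\alpha_1,w)=0$.

All matrix elements of a conserved current are divergence free. Hence $O_i(f_i)$ involves only the finitely many exceptional modes.

### C. Completion of the proof

We have shown that $k$ lies in a finite dimensional space of forms, which depends only on the list of operators $O_i$.

An iterated commutator of $K$ with conformal generators is again a sum of the same operators, smeared within $\mathcal D$, and it annihilates $\Omega$. Its restriction to $\mathcal H_O$ therefore lies in the same space.

Thus $k$ generates a finite dimensional representation of $\mathfrak{so}(2,d)$. In such a representation, the translation generators of every Minkowski frame are nilpotent.

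Lemma 1 applies, so $\Sigma$ is a round sphere. A round sphere lies on a light cone, which contradicts our assumption. This proves Theorem 2. ∎

## VI. Holographic Picture and Discussion of Related Papers

The proofs do not assume a gravity dual, but they have a simple holographic reading. For a ball, the chords of Section IV B cover the bulk slice except for one totally geodesic surface. This is the Ryu–Takayanagi surface, whose area variation gives (1.2). For any other connected boundary, the chords leave no such surface uncovered.

At leading order in large $N$, the area variation is linear in the stress tensor for every region. Theorem 1 shows that it cannot be the whole first law, even after adding finitely many other one-point functions. It is natural to attribute the missing part to the bulk entropy term [18], which involves double-trace operators of all spins.

The closest earlier work is that of Arias, Blanco, Casini and Huerta [9]. Using energetic localized excitations, they argued that the leading local term of $K$ can be a stress tensor flux on generic Cauchy surfaces only for spheres. They also analyzed the local terms of the free scalar. Their comparison with inscribed and circumscribed diamonds is the idea behind (3.1). Our theorems concern the exact operator, and they allow arbitrary operator content and arbitrary smearing in time.

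Sorce [8] showed that a geometric modular flow must be conformal. That result does not constrain local Hamiltonians with non-geometric flows, such as those of [7]. Chen and Wang [19] related non-local modular flow to the bulk region outside both causal wedges.

Other work fixes the region and varies the state. Caminiti, Capeccia, Ciambelli and Myers [20] construct states with geometric flows in two dimensions. Satishchandran and Sorce [21] prove uniqueness of null-local flow for a free scalar in a diamond. Here we fix the vacuum and vary the region.

The local formula for a slightly deformed half space [6] is consistent with Theorem 1. The theorem shows that it cannot persist at finite deformation, for any choice of smearing function.

The geodesic representation (4.3) is known [12], as are support theorems for ray transforms of functions and tensors [13,14]. Their application to the first law is, to our knowledge, new.

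## VII. Conclusion

Among smooth regions on a time slice with connected boundary, only balls have a first law that closes on finitely many one-point functions. In particular, only balls have an entanglement temperature in the sense of [1]. Among all smooth spacelike entangling surfaces, the full modular Hamiltonian is a causally supported sum of smeared local operators only for cuts of a light cone.

The two theorems have different scope. Theorem 1 assumes nothing about supports or about the locality of $H_{\bar A}$, but it requires a connected surface on a time slice. Theorem 2 allows any surface, but it assumes locality on both sides. We have not proved the one-sided statement for disconnected or time-dependent surfaces. Both proofs also use the existence of a scalar primary.

## Appendix A: The Support Theorem

We prove Lemma 3, first for smooth $w$. Let $\mathcal U$ be the given family of lines $y+sv$, and set
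$$I_j(y,v)=\int s^jw(y+sv)\,ds .$$
These moments obey
$$\partial_yI_{j+1}=\partial_vI_j.\tag{A.1}$$

Let $\mathcal V\subset\mathcal U$ consist of the lines that miss the support of $w$. This set is open and nonempty. We show that it is also closed in $\mathcal U$.

Let $(y_0,v_0)\in\mathcal U$ be a limit point of $\mathcal V$, and choose a product of balls $N\times N'\subset\mathcal U$ around it. Pick $(y_1,v_1)\in\mathcal V$ in this product. There is a ball $N''\subset N'$ around $v_1$ such that $(y_1,v)\in\mathcal V$ for all $v\in N''$.

By hypothesis, $I_0=0$ on $N\times N''$. If $I_j=0$ there, then (A.1) shows that $I_{j+1}$ is independent of $y$. It vanishes at $y_1$, so it is zero.

All moments therefore vanish, and $w$ is zero on every line of $N\times N''$. For $v_1$ close enough to $v_0$, these lines fill a neighborhood of the part of the line $(y_0,v_0)$ inside a fixed ball containing the support. Thus $(y_0,v_0)\in\mathcal V$, and connectedness gives $\mathcal V=\mathcal U$.

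Now let $w$ be a distribution. Join any line of $\mathcal U$ by a path in $\mathcal U$ to the line that misses the support. Convolve $w$ with a mollifier. For all small mollification radii, the hypotheses hold on a fixed neighborhood of this compact path. Apply the smooth case and let the radius tend to zero. ∎
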